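\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[mathscr]{euscript}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{prop}{Proposition}[section]
\newtheorem{defi}{Definition}[section]
\newtheorem{lemm}{Lemma}[section]
\newtheorem{theo}{Theorem}[section]
\newtheorem{coro}{Corollary}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\dR}{\mathrm{d}}
\newcommand{\iN}{\,\lrcorner\,}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\goL}{\mathfrak{L}}
\newcommand{\gog}{\mathfrak{g}}
\newcommand{\gos}{\mathfrak{s}}
\newcommand{\gol}{\mathfrak{l}}
\newcommand{\gop}{\mathfrak{p}}
\newcommand{\gou}{\mathfrak{u}}

\title{Gauge and gravity theories on a dynamical principal bundle, without compactness and without multipliers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
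\maketitle

\noindent\textbf{Abstract} --- \emph{H\'elein has formulated gravitation, Yang--Mills and Kaluza--Klein theories on a manifold whose principal bundle structure is produced by the dynamics. His Lagrange multipliers create sources in the field equations. He shows that these vanish if the fibers are compact or if the multipliers decay, so that for the Lorentz group the Einstein equations are obtained only conditionally. We show that, for any semisimple structure algebra, all these global hypotheses can be replaced by a pointwise formula for the multipliers. For gravitation the result is a first order, polynomial, diffeomorphism invariant action which depends on the coframe alone and whose critical points are exactly the solutions of the Einstein--Cartan equations in vacuum. This answers unconditionally a question of Ne'eman and Regge. We also prove that the two unusual features of this action, the lack of off-shell Lorentz invariance and the degeneracy of its linearized equations, cannot be avoided.}

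\section{Introduction}

Ne'eman and Regge \cite{nr} described gravitation by a single field, a coframe with values in the Poincar\'e algebra on a ten-dimensional manifold. Their action is an integral over a four-dimensional section. In \cite[\S 5]{nr} they pointed out that no way was known of extending the integration to the whole manifold.

H\'elein and Vey \cite{hv}, and in a general setting H\'elein \cite{h25}, found such an extension by adding Lagrange multipliers. As explained in the introduction of \cite{h25}, this answers the question provided that the sources created by the multipliers cancel. The cancellation is proved by Stokes' theorem on a compact fiber, or else deduced from a decay assumption. Our purpose is to give an answer which needs no such proviso.

\subsection{Gravitation}

Let $\gop=\gos\oplus\gol$ be a Lie algebra of dimension $N=n+r$, where $\gol$ is a subalgebra of dimension $r$ and $[\gol,\gos]\subset\gos$. Let $\kappa\in\gol^*\otimes\Lambda^2\gos$ be an $\gol$-invariant tensor. Indices $a,b,c$ refer to $\gos$, indices $i,j,k,m$ to $\gol$, and capital indices to both. A \emph{coframe} on a manifold $\mathcal{F}$ of dimension $N$ is a $\gop$-valued 1-form $\varphi$ of rank $N$ everywhere. Write
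\[
\Phi=\dR\varphi+\tfrac12[\varphi\wedge\varphi]=\tfrac12\Phi_{IJ}\,\varphi^I\wedge\varphi^J,
\qquad \varphi^{(N)}=\varphi^1\wedge\cdots\wedge\varphi^N .
\]
In components, the functional of \cite[\S 6]{h25} is
\begin{equation}\label{A}
\mathscr{A}[\pi,\varphi]=\int_\mathcal{F}\tfrac12\,\pi_K^{IJ}\Phi^K_{IJ}\,\varphi^{(N)},
\qquad\hbox{with the constraint }\pi_K^{ab}=\kappa_K^{ab},
\end{equation}
where $\kappa_c^{ab}=0$.

Suppose that $\gop$ and $\gol$ are unimodular and that $[\gos,\gos]\subset\gol$. Theorem 6.1 of \cite{h25} then says that a critical point is locally a Cartan connection over a space-time of dimension $n$, and that it satisfies
\begin{equation}\label{sources}
\tilde{\mathbf{C}}_i^a=T_i^a,\qquad \tilde{\mathbf{E}}_b^a+\Lambda\delta_b^a=T_b^a .
\end{equation}
Here $\tilde{\mathbf{C}}$ and $\tilde{\mathbf{E}}$ are the generalized Cartan and Einstein tensors, and $T$ is a divergence of the multipliers along the leaves. By Corollary 6.1 of \cite{h25}, $T=0$ if the leaves form a principal bundle and if, in addition, the structure group is compact or the derivatives of the multipliers decay in each fiber. Our main result replaces these hypotheses by one more pointwise constraint on $\pi$.\\

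\noindent\textbf{Theorem \ref{theoGrav}} --- \emph{Assume that $\gol$ is semisimple, compact or not, and that $\kappa\neq0$. There is a polynomial map $\Pi$, with $\Pi_K^{ab}=\kappa_K^{ab}$, with the following property. On any manifold $\mathcal{F}$ of dimension $N$, the critical points of}
\[
\mathscr{B}[\varphi]:=\mathscr{A}[\Pi(\Phi),\varphi]
\]
\emph{are \textbf{exactly} the coframes which are locally Cartan connections satisfying (\ref{sources}) with $T=0$. For each of them, $(\Pi(\Phi),\varphi)$ is a critical point of $\mathscr{A}$.}\\

No compactness, completeness, fibration or decay is assumed, and no auxiliary field is left. On every Cartan connection, whether a solution or not, the Lagrangian equals the Palatini Lagrangian times the volume form of the fibers. For four-dimensional General Relativity it is a polynomial of degree at most 8 in the $\Phi^K_{IJ}$, given in (\ref{L}).

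\subsection{Yang--Mills and Kaluza--Klein theories}

Theorem \ref{theoGrav} is a case of Theorem \ref{theoGeneral}, which applies to any invariant Lagrangian built from torsion and curvature. We thus also obtain counterparts of Theorems 4.1 and 5.1 of \cite{h25}, in which the field equations require complete and compact fibers.\\

\noindent\textbf{Theorem \ref{theoYM}} --- \emph{For any semisimple gauge algebra, the Yang--Mills equations on the total space of a submersion, and the Einstein--Yang--Mills equations on a manifold of dimension $n+r$, are each equivalent, together with the local bundle structure, to the Euler--Lagrange equations of a polynomial action with no auxiliary field.}

\subsection{What cannot be improved}

Section \ref{secObs} contains three negative results.
\begin{enumerate}
\item For a compact gauge algebra, semisimplicity is necessary if the action is to extend the Yang--Mills one and to admit all its solutions (Proposition \ref{propCenter}).
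\item Our Lagrangian uses a Euclidean norm, so it is not invariant under constant Lorentz transformations, although its set of critical points is. This is forced. In dimension 4, any diffeomorphism and Lorentz invariant action of the coframe alone which admits Minkowski space also has critical points that are not Cartan connections (Theorem \ref{theoLorentz}).
\item One of our Euler--Lagrange equations is a sum of squares, so it is lost by linearization. Some degeneracy is also forced. No local action of the coframe alone has linearized equations which are differentially equivalent to the linearized Einstein equations on the frame bundle (Theorem \ref{theoLinear}).
\end{enumerate}

\subsection{The key point: the size of the fibers is an auxiliary field}

A term $\pi\cdot C$ imposes the constraint $C=0$, but contributes to the other equations. A term $v^3+v|C|^2$, where $v$ is a scalar field, imposes $v=C=0$ and contributes nothing. Squaring a constraint in order to silence its multiplier is an idea of Siegel \cite{siegel}, who used it for chiral bosons.

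Our observation is that a suitable scalar is already present in the coframe. A certain trace $w$ of $\dR\varphi$ is simply divided by $f$ when the $\gol$-part $\omega$ of $\varphi$ is multiplied by a function $f$. Hence $w\omega$ is unchanged. If the physical Lagrangian is written in terms of $w\omega$, then $w$ can play the part of $v$. One must also remove the equations obtained by varying $\varphi$ along the fibers. This is done by an explicit term built from the Killing form.

\subsection{Further comments}

Lagrangians depending only on a coframe of the space of reference frames were proposed by Toller \cite{toller}. Another proof of the cancellation for compact fibers, with an extension to Dirac fields, is due to Pierard de Maujouy \cite{pm1}. The Kaluza--Klein model is studied in \cite{h22} and in the recent note \cite{h26}, where the field equations again rest on compactness. In supergravity an integral over a section can be rewritten as an integral over the whole space by means of a Poincar\'e dual form \cite{ccg}, which is then part of the data.

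Our results have two limits. We do not assert that $T$ vanishes at critical points of $\mathscr{A}$ with an arbitrary multiplier. Moreover the bundle structure is local, as in \cite[Theorem 6.1]{h25}. No local action can do better, since a critical point restricts to any open subset. For the global question see \cite{pm2} and Corollary \ref{coroGlobal}.

\subsection{Content of this paper}

Section \ref{secNot} fixes the notations and contains two lemmas. The general theorem is stated and proved in Section \ref{secModel}, and applied to the three models in Section \ref{secApp}. Section \ref{secObs} is devoted to the obstructions.

\section{Notations and preliminary results}\label{secNot}

\subsection{Coframes}

All fields are smooth and all variations have compact support. Let $\gol$ be a real Lie algebra of dimension $r\geq1$ and let $\gos$ be an $\gol$-module of dimension $n\geq2$. We assume that $\gol$ acts by traceless maps on itself and on $\gos$, which is automatic if $\gol$ is semisimple. Let $\gou=\gos\oplus\gol$ be the semidirect product, with $[\gos,\gos]=0$. We fix a basis $(t_I)=(t_a,t_i)$, with structure constants $c^K_{IJ}$. In Section \ref{secApp} a nonzero bracket on $\gos$ will be absorbed in the Lagrangian.

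Let $\varphi=\theta+\omega$ be a $\gou$-valued coframe on $\mathcal{F}$, where $\theta$ takes values in $\gos$ and $\omega$ in $\gol$. Let $(X_I)$ be the dual frame, and $X_\xi=\xi^IX_I$ for $\xi\in\gou$. We orient $\mathcal{F}$ by $\varphi^{(N)}=\theta^{(n)}\wedge\omega^{(r)}$ and set
\[
\theta^{(n-1)}_a=X_a\iN\theta^{(n)},\qquad
\theta^{(n-2)}_{ab}=X_b\iN\theta^{(n-1)}_a,\qquad
\omega^{(r-1)}_j=X_j\iN\omega^{(r)} .
\]
The curvature of $\varphi$ is
\[
F=\dR\varphi+\tfrac12[\varphi\wedge\varphi]=\Theta+\Omega,\qquad
\Theta=\dR\theta+[\omega\wedge\theta],\qquad
\Omega=\dR\omega+\tfrac12[\omega\wedge\omega].
\]
Lower indices of a form denote its values on the frame. For instance $F_{IJ}=F(X_I,X_J)=F^K_{IJ}t_K$ and $\tau_I=\tau(X_I)$. We write $F_{\gos\gos}$ for the tensor $(F_{ab})$, and similarly $F_{\gos\gol}$ and $F_{\gol\gol}$. The covariant exterior differentials defined by $\varphi$ and by $\omega$ are $\dR^\varphi$ and $\dR^\omega$.

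A form is \emph{horizontal} if all the $X_j\iN$ annihilate it. For a function $f$ with values in an $\gol$-module we set $D_jf=X_jf+t_j\cdot f$. We call $f$ \emph{equivariant} if all the $D_jf$ vanish.

\subsection{Cartan coframes and field equations}

\begin{defi}
A coframe $\varphi$ is a \textbf{Cartan coframe} if $F$ is horizontal.
\end{defi}
For such a coframe $L_{X_j}\varphi=-[t_j,\varphi]$. Hence $[X_j,X_I]=c^K_{jI}X_K$, the $X_j$ preserve $\varphi^{(N)}$, and $F_{\gos\gos}$ is equivariant. By Frobenius' theorem (see \cite[\S 6.2]{h25}), $\varphi$ is a Cartan coframe if and only if $\mathcal{F}$ can be locally identified with an open subset of $\mathcal{X}\times\goL$ so that
\begin{equation}\label{local}
\varphi=\Ad_{g^{-1}}\mathbf{A}+g^{-1}\dR g .
\end{equation}
Here $\goL$ is a group with Lie algebra $\gol$, $\mathcal{X}$ has dimension $n$, and $\mathbf{A}$ is the sum of a solder form $\mathbf{e}$ and of a connection form on $\mathcal{X}$.

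Let $\ell$ be a smooth $\gol$-invariant function on $\Lambda^2\gos^*\otimes\gou$. It defines the space-time action $\int_\mathcal{X}\ell\,\mathbf{e}^{(n)}$, where $\ell$ is evaluated on the curvature of $\mathbf{A}$. Define $P_K^{ab}=-P_K^{ba}$ by $\delta\ell=\frac12P_K^{ab}\delta F^K_{ab}$, and set
\begin{equation}\label{defS}
S_K^m=\tfrac12P_K^{ab}F^m_{ab}+\ell\,\delta_K^m .
\end{equation}
Both $P$ and $S$ are equivariant maps of the variable $F_{\gos\gos}$. We also set
\[
p_K=\tfrac12P_K^{ab}\theta^{(n-2)}_{ab},\qquad
q_a=\ell\,\theta^{(n-1)}_a-(X_a\iN F^K)\wedge p_K,\qquad q_i=0,
\]
\begin{equation}\label{defE}
\mathcal{E}_K=(\dR^\varphi p)_K+q_K .
\end{equation}
The same formulas make sense for $\mathbf{A}$ on $\mathcal{X}$. There a variation $\tau$ of $\mathbf{A}$ gives
\[
\delta(\ell\,\mathbf{e}^{(n)})=(\dR^{\mathbf{A}}\tau)^K\wedge p_K+\tau^a\wedge q_a
=\dR(\tau^K\wedge p_K)+\tau^K\wedge\mathcal{E}_K .
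\]
Thus, for a Cartan coframe, the $\mathcal{E}_K$ are horizontal $(n-1)$-forms which lift the Euler--Lagrange expressions of the space-time action.

\begin{defi}
A \textbf{solution} is a Cartan coframe such that $\mathcal{E}_K=0$ for all $K$. In the \textbf{fixed base} variant, $\theta$ is prescribed, only $\omega$ is varied, and a solution is a Cartan coframe such that $\mathcal{E}_i=0$ for all $i$.
\end{defi}

\subsection{Two lemmas}

The first lemma is a form of the computation in \cite[\S 6.3]{h25}. It shows that an equivariant multiplier creates no source.

\begin{lemm}\label{lemVar}
Let $\varphi$ be a Cartan coframe. Let $\pi$ be an equivariant function with values in $\gou^*\otimes\Lambda^2\gou$ such that $\pi_K^{ab}=0$. Then, for any variation $\tau$ of $\varphi$ and any variation of $\pi$ which keeps $\pi_K^{ab}=0$,
\begin{equation}\label{var}
\begin{split}
\delta\int\Big(\ell+\tfrac12\pi_K^{IJ}F^K_{IJ}\Big)\varphi^{(N)}
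={}&\int\tau^K\wedge\mathcal{E}_K\wedge\omega^{(r)}
+\int\Big(S_K^m+\tfrac12c^m_{jk}\pi_K^{jk}\Big)\tau^K_m\,\varphi^{(N)}\\
&-\int\pi_K^{ja}\Big(X_a\tau_j+[t_a,\tau_j]+\tau_j^bF_{ba}\Big)^K\varphi^{(N)} .
\end{split}
\end{equation}
The first integral on the right involves only the $\tau_a$, and the other two only the $\tau_j$.
\end{lemm}
\emph{Proof} --- We have $\delta F=\dR^\varphi\tau$ and $\delta X_I=-\tau_I^JX_J$, hence
\begin{equation}\label{deltaF}
\delta(F_{IJ})=(\dR^\varphi\tau)(X_I,X_J)-\tau_I^KF_{KJ}-\tau_J^KF_{IK}.
\end{equation}
Since $F$ is horizontal, this gives
\[
\delta(\ell\varphi^{(N)})=\big((\dR^\varphi\tau)^K\wedge p_K+\tau^a\wedge q_a\big)\wedge\omega^{(r)}+\ell\,\tau^m_m\,\varphi^{(N)} .
\]
Now $\dR\omega^{(r)}=\Omega^m\wedge\omega_m^{(r-1)}$ and $p_K\wedge\Omega^m=\frac12P_K^{ab}F^m_{ab}\theta^{(n)}$. Therefore
\[
\dR\big(\tau^K\wedge p_K\wedge\omega^{(r)}\big)
=\big((\dR^\varphi\tau)^K\wedge p_K-\tau^K\wedge(\dR^\varphi p)_K\big)\wedge\omega^{(r)}
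-\tfrac12P_K^{ab}F^m_{ab}\tau^K_m\,\varphi^{(N)} .
\]
Hence $\delta(\ell\varphi^{(N)})=\tau^K\wedge\mathcal{E}_K\wedge\omega^{(r)}+S_K^m\tau_m^K\varphi^{(N)}$, up to an exact form.

In the term containing $\pi$ only $\delta(F_{jI})$ contributes, because $F_{jI}=0$. View $\tau$ as a function with values in $\End(\gou)$, so that
\[
(D_j\tau)_I=X_j\tau_I+[t_j,\tau_I]-c^K_{jI}\tau_K .
\]
Then (\ref{deltaF}) reads
\begin{align*}
\delta(F_{jk})&=(D_j\tau)_k-(D_k\tau)_j+c^m_{jk}\tau_m,\\
\delta(F_{ja})&=(D_j\tau)_a-X_a\tau_j-[t_a,\tau_j]-\tau_j^bF_{ba}.
\end{align*}
It remains to show that $\int\pi_K^{jI}(D_j\tau)^K_I\,\varphi^{(N)}=0$. Regard $\pi^j=(\pi_K^{jI})$ as a function with values in $\End(\gou)^*$. As $X_j$ preserves the volume, the integral equals $-\int\langle D_j\pi^j,\tau\rangle\varphi^{(N)}$. The equivariance of $\pi$ means that $D_m\pi^j=-c^j_{mk}\pi^k$. Hence $D_j\pi^j=-c^j_{jk}\pi^k=0$. \hfill$\square$\\

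The second lemma is needed only to obtain a Lagrangian of first order.

\begin{lemm}\label{lemBianchi}
Assume that $\gol$ is semisimple and that $r>3$ or $[\gol,\gos]\neq0$. Let $\alpha$ be a real 1-form such that $F-\alpha\wedge\omega$ is horizontal. Then $\alpha=0$.
\end{lemm}
\emph{Proof} --- Let $\mathcal{I}$ be the ideal generated by the $\theta^a$. Since $\Theta$ is horizontal, $\dR\theta^a\in\mathcal{I}$, so that $\mathcal{I}^2$ is stable under $\dR$. The Bianchi identity $\dR^\varphi F=0$ thus gives $\dR^\varphi(\alpha\wedge\omega)\equiv0$ modulo $\mathcal{I}^2$. As $\alpha\wedge\Omega\equiv0$, the two components of this relation are
\begin{equation}\label{bianchi}
\alpha\wedge[\theta\wedge\omega]\equiv0,\qquad
\dR\alpha\wedge\omega\equiv\tfrac12\alpha\wedge[\omega\wedge\omega]\qquad\hbox{modulo }\mathcal{I}^2 .
\end{equation}
We work at a point and identify the tangent space with $\gou$. A 3-form in $\mathcal{I}^2$ vanishes as soon as two of its arguments lie in $\gol$.

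Suppose that $\alpha(\zeta)=1$ for some $\zeta\in\gol$, and let $\mathfrak{h}=\gol\cap\ker\alpha$. Evaluating the first relation on $\zeta$, $\xi\in\mathfrak{h}$ and $x\in\gos$ gives $[\xi,x]=0$. The kernel of the action of $\gol$ on $\gos$ is then an ideal of codimension at most 1, hence all of $\gol$. By hypothesis we get $r>3$, so $\dim\mathfrak{h}\geq3$.

The second relation, evaluated on three independent vectors of $\mathfrak{h}$, shows that $\dR\alpha$ vanishes on $\mathfrak{h}\times\mathfrak{h}$. Evaluated on $\zeta$ and $\xi,\eta\in\mathfrak{h}$, it then gives
\begin{equation}\label{solvable}
[\xi,\eta]=\dR\alpha(\zeta,\xi)\,\eta-\dR\alpha(\zeta,\eta)\,\xi .
\end{equation}
So $\mathfrak{h}$ is a solvable subalgebra of codimension 1. Its complexification lies in a Borel subalgebra of $\gol\otimes\C$, whose codimension is the number of positive roots. This forces $r=3$, a contradiction.

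Hence $\alpha$ vanishes on $\gol$. If $\alpha(\zeta)=1$ for some $\zeta\in\gos$, the second relation in (\ref{bianchi}) gives (\ref{solvable}) for all $\xi,\eta\in\gol$. Then $\gol$ is solvable, which is absurd. \hfill$\square$

\section{The general model}\label{secModel}

\subsection{Definition of the action}

Assume that $\gol$ is semisimple. Then $r=3$ or $r\geq6$. Let $(B^{ij})$ be the inverse of the Killing form and set $\sigma_m^{jk}=2B^{ji}c^k_{im}$. This tensor is invariant and skew-symmetric in $j,k$. Since the Casimir operator of the adjoint representation is the identity, and $\gol$ is unimodular,
\begin{equation}\label{sigma}
\tfrac12c^i_{jk}\sigma_m^{jk}=\delta^i_m,\qquad \sigma_k^{jk}=0 .
\end{equation}
To an arbitrary coframe we attach the function and the 1-form
\begin{equation}\label{w}
w=-\frac1{2r}\sigma_m^{jk}\,\dR\omega^m(X_j,X_k)=1-\frac1{2r}\sigma_m^{jk}F^m_{jk},
\qquad \tilde\varphi=\theta+w\,\omega .
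\end{equation}
The form $\tilde\varphi$ is a coframe only where $w\neq0$, but its curvature is defined everywhere:
\begin{equation}\label{Ftilde}
\tilde F=\Theta+w\Omega+(w-1)[\omega\wedge\theta]+\tfrac12w(w-1)[\omega\wedge\omega]+\dR w\wedge\omega .
\end{equation}
Components are always taken in the frame $(X_I)$ dual to $\varphi$. Fix $\nu\in\{0,1\}$ and set
\begin{equation}\label{C}
\alpha=\frac1r\tilde F^m_{am}\,\theta^a+\frac1{r-1}\tilde F^m_{jm}\,\omega^j,
\qquad C=\tilde F-\nu\,\alpha\wedge\omega .
\end{equation}
The term $\dR w\wedge\omega$ of (\ref{Ftilde}) contributes exactly $\dR w$ to $\alpha$. For $\nu=1$ it therefore drops out of $C$, and the $C^K_{IJ}$ are polynomials of degree at most 2 in the $F^K_{IJ}$.

Let
\[
U(w)=\frac1r-\frac{2w}{r-1}+\frac{w^2}{r-2}-\frac{2w^r}{r(r-1)(r-2)} .
\]
This polynomial satisfies
\begin{equation}\label{U}
rU(w)-wU'(w)=(w-1)^2,\qquad U(1)=U'(1)=0 .
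\end{equation}
Lastly choose Euclidean norms on $\gos^*\otimes\gol^*\otimes\gou$ and on $\Lambda^2\gol^*\otimes\gou$. Our action is $\mathscr{B}[\varphi]=\int_\mathcal{F}\mathcal{L}\,\varphi^{(N)}$, with
\begin{equation}\label{L}
\boxed{
\begin{aligned}
\mathcal{L}={}&w^r\,\ell(C_{\gos\gos})-\tfrac12\,w^{r-2}\,S_K^m(C_{\gos\gos})\,\sigma_m^{jk}\,C^K_{jk}\\
&+U(w)+\frac{|C_{\gos\gol}|^2}{r-2}+\frac{|C_{\gol\gol}|^2}{r-4}
\end{aligned}}
\end{equation}

This action is diffeomorphism invariant, and it is polynomial if $\ell$ is. It is of first order for $\nu=1$ and of second order for $\nu=0$. On a Cartan coframe $w=1$ and $C=F$, so that $\mathcal{L}=\ell(F_{\gos\gos})$. All the ingredients except the norms are $\gol$-invariant. If $\gol$ is compact, the norms can be chosen invariant too.

\begin{theo}\label{theoGeneral}
Let $\gol$ be semisimple and let $\ell$ be a smooth invariant function on $\Lambda^2\gos^*\otimes\gou$. Assume either that $\nu=0$, or that $\nu=1$ and one of the following holds:
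\begin{enumerate}
\item[(a)] $[\gol,\gos]\neq0$ and $\ell$ depends only on $\Omega_{\gos\gos}$;
\item[(b)] $[\gol,\gos]=0$ and $r>3$.
\end{enumerate}
Then a coframe on any manifold of dimension $n+r$ is a critical point of $\mathscr{B}$ if and only if it is a solution. The same is true in the fixed base variant, and also if the norms depend smoothly on the point of $\mathcal{F}$.
\end{theo}

The proof occupies the next two paragraphs.

\subsection{Variation of the size of the fibers}

Let $f>0$ be a function. Replace $\omega$ by $f\omega$ and keep $\theta$. The dual frame becomes $(X_a,f^{-1}X_j)$, and $\varphi^{(N)}$ is multiplied by $f^r$. The quantity $\dR\omega^m(X_j,X_k)$ becomes
\[
f^{-1}\dR\omega^m(X_j,X_k)+f^{-2}\big(\delta_k^m\,X_jf-\delta_j^m\,X_kf\big).
\]
By the second identity in (\ref{sigma}), the derivatives of $f$ do not contribute to $w$. So $w$ becomes $w/f$, and \emph{the forms $\tilde\varphi$ and $\tilde F$ do not change}.

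By (\ref{C}), $\alpha$ becomes $\alpha/f$, so the 2-form $C$ does not change either. Its components $C_{\gos\gos}$, $C_{\gos\gol}$ and $C_{\gol\gol}$ are multiplied by $1$, $f^{-1}$ and $f^{-2}$ respectively. Hence the first line of (\ref{L}), multiplied by $\varphi^{(N)}$, is unchanged. The second line, multiplied by $\varphi^{(N)}$, becomes
\[
\Big(f^rU(w/f)+\frac{f^{r-2}}{r-2}|C_{\gos\gol}|^2+\frac{f^{r-4}}{r-4}|C_{\gol\gol}|^2\Big)\varphi^{(N)} .
\]
All this holds at the zeros of $w$ as well. Take $f=1+\varepsilon\chi$, with $\chi$ of compact support, and use (\ref{U}). For \emph{every} coframe we obtain
\begin{equation}\label{squares}
\frac{\dR}{\dR\varepsilon}\Big|_{\varepsilon=0}\mathscr{B}[\varphi+\varepsilon\chi\omega]
=\int_\mathcal{F}\chi\,\Big((w-1)^2+|C_{\gos\gol}|^2+|C_{\gol\gol}|^2\Big)\varphi^{(N)} .
\end{equation}

This variation is allowed in the fixed base variant too. At a critical point we therefore have $w=1$ everywhere, and $C$ is horizontal. Then $\tilde F=F$, so $F-\nu\alpha\wedge\omega$ is horizontal. If $\nu=1$, Lemma \ref{lemBianchi} gives $\alpha=0$. In all cases, \emph{a critical point of $\mathscr{B}$ is a Cartan coframe}.

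\subsection{The remaining variations: absence of sources}

Let now $\varphi$ be any Cartan coframe, and let $\tau$ be any variation. The second line of (\ref{L}) has zero first variation, because $U(1)=U'(1)=0$ and $C_{\gos\gol}=C_{\gol\gol}=0$.

For small $\varepsilon$, the function $w$ attached to $\varphi+\varepsilon\tau$ has no zero. The corresponding $\tilde\varphi$ is then a coframe, with dual frame $(X_a,w^{-1}X_j)$ and volume form $w^r\varphi^{(N)}$. Define equivariant maps of the variable $F_{\gos\gos}$ by
\[
Y^j=S_k^m\sigma_m^{jk},\qquad
\pi_K^{jk}=-S_K^m\sigma_m^{jk}+\frac{\nu}{r-1}\big(Y^j\delta_K^k-Y^k\delta_K^j\big),\qquad
\pi_K^{aJ}=0 .
\]
By (\ref{C}) we have $C_{\gos\gos}=\tilde F_{\gos\gos}$ and
\[
-\tfrac12S_K^m\sigma_m^{jk}C^K_{jk}=-\tfrac12S_K^m\sigma_m^{jk}\tilde F^K_{jk}+\nu Y^j\alpha_j=\tfrac12\pi_K^{jk}\tilde F^K_{jk}.
\]
Hence the first line of (\ref{L}), multiplied by $\varphi^{(N)}$, is the integrand of Lemma \ref{lemVar} \emph{for the coframe $\tilde\varphi$}, with this multiplier. At $\varepsilon=0$ we have $\tilde\varphi=\varphi$, and the variation of $\tilde\varphi$ is $\tilde\tau=\tau+(\delta w)\,\omega$.

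By (\ref{sigma}),
\[
S_a^m+\tfrac12c^m_{jk}\pi_a^{jk}=0,\qquad
S_i^m+\tfrac12c^m_{jk}\pi_i^{jk}=\frac{\nu}{r-1}\,c^m_{ji}Y^j .
\]
The term $(\delta w)\omega$ of $\tilde\tau$ contributes nothing to (\ref{var}), since $\omega^i\wedge\omega^{(r)}=0$ and $c^m_{jm}=0$. We conclude that
\begin{equation}\label{varB}
\delta\mathscr{B}=\int_\mathcal{F}\tau^K\wedge\mathcal{E}_K\wedge\omega^{(r)}
+\frac{\nu}{r-1}\int_\mathcal{F}c^m_{ji}Y^j\tau^i_m\,\varphi^{(N)} .
\end{equation}

Suppose that $\varphi$ is critical. Taking $\tau$ horizontal in (\ref{varB}) gives $\mathcal{E}_K=0$ for all $K$, or $\mathcal{E}_i=0$ for all $i$ in the fixed base variant. So $\varphi$ is a solution.

Conversely, let $\varphi$ be a solution. The first integral in (\ref{varB}) vanishes, which suffices if $\nu=0$. Let $\nu=1$. We have $\mathcal{E}_i=(\dR^\omega p)_i-c^b_{ai}\theta^a\wedge p_b$, and the last term is zero under (a) and under (b). Hence $(\dR^\omega p)_i=0$. Applying $\dR^\omega$ once more gives $c^k_{im}\Omega^m\wedge p_k=0$. By (\ref{defS}) and (\ref{sigma}),
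\[
Y^j\,\theta^{(n)}=\sigma_m^{jk}\,\Omega^m\wedge p_k=2B^{ji}c^k_{im}\,\Omega^m\wedge p_k=0 .
\]
So $\varphi$ is critical. This completes the proof of Theorem \ref{theoGeneral}. \hfill$\square$

\subsection{Other structure algebras}

If $\gol$ is not semisimple, as for Maxwell theory or the Standard Model, Theorem \ref{theoGeneral} can have no exact analogue in general (Proposition \ref{propCenter}). The sources can still be removed unconditionally if auxiliary fields are kept.

\begin{prop}\label{propAll}
Let $\gol$ be any Lie algebra acting by traceless maps on itself and on $\gos$. Consider a coframe $\varphi$, a function $\pi$ with values in $\gou^*\otimes\Lambda^2\gou$ such that $\pi_K^{ab}=0$, and a real function $v$. If $(\varphi,\pi,v)$ is a critical point of
\[
\int_\mathcal{F}\Big(\ell+\tfrac12\pi_K^{IJ}F^K_{IJ}+v^3+v\sum_j|D_j\pi|^2\Big)\varphi^{(N)},
\]
then $\varphi$ is a solution. Every solution arises locally in this way. The same holds in the fixed base variant.
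\end{prop}
\emph{Proof} --- The equation for $v$ says that $v=0$ and that $\pi$ is equivariant. The last two terms then have zero first variation. The equation for $\pi$ says that $\varphi$ is a Cartan coframe, so Lemma \ref{lemVar} applies.

The components $\tau_a$ give the field equations. The components $\tau_j$ give equations of the form
\[
X_a\pi_K^{ja}+(\hbox{terms linear in }\pi)=-S_K^j .
\]
These are equivariant, so it suffices to solve them along a local section, where $X_a$ acts as a covariant derivative. Set to zero there all the components of $\pi$ other than $\pi_K^{j1}=-\pi_K^{1j}$. What remains is a linear ordinary differential system along the first vector of the space-time frame, and it has local solutions. \hfill$\square$

\section{Applications}\label{secApp}

\subsection{Gravity}

Let $\gop=\gos\oplus\gol$ and $\kappa$ be as in the Introduction. As an $\gol$-module $\gop$ coincides with $\gou$. With the bracket of $\gop$ we have $\Phi=F+\frac12[\theta\wedge\theta]$, so that $\Phi_{jI}=F_{jI}$. We take the generalized Palatini Lagrangian
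\[
\ell=\tfrac12\kappa_i^{ab}\Phi^i_{ab}=\tfrac12\kappa_i^{ab}\Omega^i_{ab}-\Lambda,
\qquad \Lambda=-\tfrac12\kappa_i^{ab}[t_a,t_b]^i .
\]
Then $p_a=0$ and $p_i=\frac12\kappa_i^{ab}\theta^{(n-2)}_{ab}$. Formula (\ref{defE}) gives
\begin{align*}
\mathcal{E}_i&=\tfrac12\kappa_i^{ab}\,\Theta^c\wedge(X_c\iN\theta^{(n-2)}_{ab})=-\tilde{\mathbf{C}}_i^a\,\theta_a^{(n-1)},\\
\mathcal{E}_b&=\big(\ell\,\delta_b^a-\kappa_i^{ac}\Omega^i_{bc}\big)\theta_a^{(n-1)}=-\big(\tilde{\mathbf{E}}_b^a+\Lambda\delta_b^a\big)\theta_a^{(n-1)},
\end{align*}
where $\tilde{\mathbf{C}}$ and $\tilde{\mathbf{E}}$ are the tensors of \cite[\S 6]{h25}.

\begin{theo}\label{theoGrav}
Assume that $\gol$ is semisimple and that $\kappa\neq0$. There is a polynomial map $\Pi:\Lambda^2\gop^*\otimes\gop\longrightarrow\gop^*\otimes\Lambda^2\gop$, with $\Pi_K^{ab}=\kappa_K^{ab}$, such that the following are equivalent for any coframe $\varphi$ on any manifold of dimension $N$.
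\begin{enumerate}
\item[(i)] $\varphi$ is a critical point of $\varphi\longmapsto\mathscr{A}[\Pi(\Phi),\varphi]$.
\item[(ii)] $(\Pi(\Phi),\varphi)$ is a critical point of the functional (\ref{A}).
\item[(iii)] $\varphi$ has locally the form (\ref{local}), with $\tilde{\mathbf{C}}_i^a=0$ and $\tilde{\mathbf{E}}_b^a+\Lambda\delta_b^a=0$.
\end{enumerate}
\end{theo}
\emph{Proof} --- The module $\gol^*$ has no nonzero invariant vector, so $\kappa\neq0$ implies $[\gol,\gos]\neq0$. Thus case (a) of Theorem \ref{theoGeneral} applies, and we take $\nu=1$.

Then $\mathcal{L}-\ell(F_{\gos\gos})$ is a polynomial in the $\Phi^K_{IJ}$ which vanishes on the linear subspace $\{\Phi_{jI}=0\}$. It can therefore be written $\Pi_K^{ja}\Phi^K_{ja}+\frac12\Pi_K^{jk}\Phi^K_{jk}$ with polynomial coefficients. Setting $\Pi_K^{ab}=\kappa_K^{ab}$, we get $\mathscr{A}[\Pi(\Phi),\varphi]=\mathscr{B}[\varphi]$. By Theorem \ref{theoGeneral}, (i) and (iii) are equivalent.

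By the chain rule, (ii) implies (i). If (i) holds, then $\Phi_{jI}=0$, so $\mathscr{A}$ is stationary with respect to $\pi$. Its variation with respect to $\varphi$, with the $\pi_K^{IJ}$ fixed, is then equal to $\delta\mathscr{B}=0$. This is (ii). \hfill$\square$\\

Take $\gol=so(1,n-1)$ with $n\geq3$, and let $\kappa$ be the standard identification of $\gol$ with $\Lambda^2\gos$. Then (iii) says that the torsion vanishes and that the metric solves the Einstein equations with cosmological constant $\Lambda$ \cite[\S 7.1]{h25}. This covers the Poincar\'e, de Sitter and anti-de Sitter algebras. In the algebraically general case a global space-time also appears.

\begin{coro}\label{coroGlobal}
Let $n=4$ and $\gol=so(1,3)$, with the standard $\kappa$. Let $\varphi$ be a critical point of $\mathscr{B}$ whose vector fields $X_\xi$, $\xi\in\gol$, are complete. On the open set where the Weyl tensor has Petrov type I, the space of leaves is a Hausdorff Lorentzian orbifold which solves the Einstein equations.
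\end{coro}
\emph{Proof} --- The complete fields $X_\xi$ generate a locally free action of $SL(2,\C)$, whose orbits are the leaves. On the open set in question, the four principal null directions define an equivariant map to the space of four-element subsets of $\C P^1$. The group acts properly on that space, hence on the open set. The quotient by a proper and locally free action is a Hausdorff orbifold. \hfill$\square$

\subsection{Yang--Mills and Kaluza--Klein theories}

\begin{theo}\label{theoYM}
Let $\gog$ be a semisimple Lie algebra of dimension $r$, with a nondegenerate invariant symmetric form $\mathsf{k}$.
\begin{enumerate}
\item[(i)] Let $\mathcal{F}\longrightarrow\mathcal{X}$ be any submersion with fibers of dimension $r$ onto an oriented pseudo-Riemannian manifold. Consider the $\gog$-valued 1-forms $\omega$ of rank $r$ on the fibers. There is a polynomial action of $\omega$ alone whose critical points are exactly the forms which are locally $\Ad_{g^{-1}}\mathbf{A}+g^{-1}\dR g$, with $\mathbf{A}$ a Yang--Mills field on an open subset of $\mathcal{X}$.
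\item[(ii)] Fix a nondegenerate metric on $\gos=\R^n$ and a constant $\Lambda$. On any manifold of dimension $n+r$ there is a polynomial, diffeomorphism invariant action of the $(\gos\oplus\gog)$-valued coframe alone, whose critical points are exactly the Cartan coframes solving the Einstein--Yang--Mills system with cosmological constant $\Lambda$.
\end{enumerate}
These actions are of first order if $r>3$, and of second order if $r=3$.
\end{theo}
\emph{Proof} --- Let $\gol=\gog$ act trivially on $\gos$. Take $\nu=1$ if $r>3$, and $\n u=0$ if $r=3$.

For (i) use the fixed base variant. Let $\theta$ be the pull-back of a local oriented orthonormal coframe of $\mathcal{X}$, and let $\ell=-\frac14\mathsf{k}(\Omega_{ab},\Omega^{ab})$. The $\gos$-components of $C_{\gos\gol}$ and $C_{\gol\gol}$ vanish identically. Define the norms by a Riemannian metric on $\mathcal{X}$ and a Euclidean metric on $\gog$. Then $\mathcal{L}\varphi^{(N)}$ does not depend on the local coframe, and Theorem \ref{theoGeneral} applies.

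For (ii) recall that, up to an exact form, the scalar curvature density of an orthonormal coframe $\mathbf{e}$ is $Q\,\mathbf{e}^{(n)}$, where $Q$ is a universal quadratic form in the components of $\dR\mathbf{e}$. Apply Theorem \ref{theoGeneral} to $\ell=\frac12Q(\Theta_{\gos\gos})-\Lambda-\frac18\mathsf{k}(\Omega_{ab},\Omega^{ab})$. \hfill$\square$

\section{Obstructions}\label{secObs}

\subsection{Gauge algebras with a center}

\begin{prop}\label{propCenter}
Let $\gog$ be a compact Lie algebra which is not semisimple, with $\mathsf{k}$ positive definite, and let $\ell=-\frac14\mathsf{k}(\Omega_{ab},\Omega^{ab})$. Over a flat Riemannian torus there is a Yang--Mills connection which is critical for no action that equals $\int\ell\,\varphi^{(N)}$ on Cartan coframes.
\end{prop}
\emph{Proof} --- Write $\gog=\R\oplus\gog'$ as an orthogonal sum of ideals. Take a circle bundle over the torus, with a connection $\omega_0$ of constant nonzero curvature. Let $\mathcal{F}$ be its product with a compact group with Lie algebra $\gog'$ and Maurer--Cartan form $\omega'$. The connection $\omega_0+\omega'$ is Yang--Mills.

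For each constant $f>0$, the form $f\omega_0+\omega'$ defines a Cartan coframe on the compact manifold $\mathcal{F}$. Its action is $cf^3$ with $c\neq0$, which is not stationary at $f=1$. \hfill$\square$

\subsection{Lorentz invariance}

In the rest of the paper $\gos$ carries an indefinite metric, $\goL=SO_0(\gos)$ and $\gol=so(\gos)$. The Maurer--Cartan form of the Poincar\'e group $\mathcal{P}=\gos\times\goL$ is $\varphi_0=g^{-1}\dR x+g^{-1}\dR g$.

Call an action $\int L\,\varphi^{(N)}$ \emph{natural} if $L$ is a smooth function of the $F^K_{IJ}$ and of finitely many of their iterated derivatives along the $X_I$. Call it \emph{invariant} if moreover $L(\Ad_g\varphi)=L(\varphi)$ for each constant $g\in\goL$.

\begin{theo}\label{theoLorentz}
Let $n=4$. If $\varphi_0$ is a critical point of an invariant natural action, of any order, then this action has critical points which are not Cartan coframes.
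\end{theo}
Together with Theorem \ref{theoGeneral}, this shows that in dimension 4 an invariant natural action for the vacuum equations with $\Lambda=0$ exists if and only if the signature is definite.\\

\noindent\emph{Proof} --- The idea is the familiar one that invariant equations become linear on plane waves. We use waves which also depend on the fiber variables.

\emph{Step 1: an equivariant map.} Write the first variation, for $\delta\varphi=\tau\circ\varphi$, as $\int\mathrm{tr}(E(\varphi)\tau)\,\varphi^{(N)}$. Here $\tau$ and $E(\varphi)$ take values in $\End(\gou)$. The operator $E$ commutes with diffeomorphisms, and $E(\Ad_g\varphi)=\Ad_gE(\varphi)\Ad_g^{-1}$.

On $\mathcal{P}$ let $e=\dR x+\dR g\,g^{-1}$, with dual frame $(\partial_\xi)_{\xi\in\gou}$. For a function $h$ with values in $\End(\gou)$, such that $1+h$ is invertible, set
\[
\varphi_h=\Ad_{g^{-1}}\big((1+h)e\big).
\]
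Let $jh$ be the collection of the derivatives $\partial_{\xi_1}\cdots\partial_{\xi_m}h$, for $m$ from $0$ up to the order of $E$. We view it as a function with values in $\bigoplus_m\mathrm{Hom}(\gou^{\otimes m},\End(\gou))$.

The maps $(x,g)\mapsto(x+x_0,gg_0)$ preserve $e$ and act transitively. Hence there is a smooth function $G$, defined on an open subset of the vector space of jets, such that at every point
\[
\Ad_g\,E(\varphi_h)\,\Ad_g^{-1}=G(jh).
\]
For $a\in\goL$, the map $(x,g)\mapsto(ax,aga^{-1})$ fixes $(0,1)$ and pulls $e$ back to $\Ad_ae$. It follows that $G$ is $\goL$-equivariant. By hypothesis $G(0)=0$.

\emph{Step 2: reduction to a linear system.} A boost $b\in\gol$ of a hyperbolic plane in $\gos$ defines a grading $\gou=\gou_{-1}\oplus\gou_0\oplus\gou_1$, with dimensions $3$, $4$, $3$. The space $\gol_0=\gol\cap\gou_0$ has dimension 2. The brackets of the $\partial_\xi$ respect the grading, and the $\partial_\xi$ with $\xi\in\gou_0$ commute. The highest weight of $b$ on $\End(\gou)$ is 2, and its weight space is $V=\mathrm{Hom}(\gou_{-1},\gou_1)$.

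Near $(0,1)$ write each point as $\exp(\xi_1)\exp(y)\exp(\xi_{-1})$ in the \emph{direct} product $\gos\times\goL$, with $\xi_{\pm1}\in\gou_{\pm1}$ and $y\in\gou_0$. Consider functions $h=h(y)$ with values in $V$. Then $h^2=0$, so $1+h$ is invertible. We have $\partial_\xi h=0$ for $\xi\in\gou_1$. For $\xi\in\gou_0$, the function $\partial_\xi h$ is the ordinary derivative with respect to $y$ in the direction $\xi$.

Reorder a product $\partial_{\xi_1}\cdots\partial_{\xi_m}$ so that the factors of degree 1 act first. This shows that it annihilates $h$ if its total degree is positive. If its total degree is 0, it acts on $h$ as an operator with constant coefficients in $y$. Hence $jh=v_2+v_3+\cdots$, where $v_m$ has weight $m$ and $v_2$ is a fixed linear function of the $y$-derivatives of $h$.

Let $a_t=\exp(b\log t)$. As $t\to0^+$,
\[
a_t\cdot G(jh)=G(a_t\cdot jh)=t^2\,\dR G_0(v_2)+O(t^3).
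\]
On the left, the component of weight $m$ is multiplied by $t^m$, and $m\leq2$. So $G(jh)$ lies in $V$ and equals $\dR G_0(v_2)$. Therefore $\varphi_h$ is critical if and only if
\[
H(\partial/\partial y)\,h=0,
\]
where $H$ is a real polynomial on $\gou_0^*$ with values in $\End(V)$.

\emph{Step 3: a dimension count.} Let $h$ be a constant nonzero map $\gos\cap\gou_{-1}\to\gos\cap\gou_1$, extended by zero. Then $\varphi_h$ is the pull-back of $\varphi_0$ by $(x,g)\mapsto(x+hx,g)$, so it is critical. Thus $\det H(0)=0$. The zero set $Z\subset\gou_0^*\otimes\C\simeq\C^4$ of $\det H$ therefore has dimension at least 3.

For $\zeta\in Z$ choose $h_0\neq0$ in $\ker H(\zeta)$. The real and imaginary parts of $\exp(\zeta(y))h_0$ define two critical points. Suppose that, for all $\zeta\in Z$, both are Cartan coframes.

We have $\varphi_h=\Ad_{g^{-1}}A+g^{-1}\dR g$ with $A=\dR x+he$. For $\xi\in\gol_0$ we have $A(\partial_\xi)=0$, so $\varphi_h(\partial_\xi)\in\gol$. If $\varphi_h$ is a Cartan coframe, it follows that
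\[
0=\partial_\xi\iN\big(\dR A+\tfrac12[A\wedge A]\big)=L_{\partial_\xi}A=(\partial_\xi h+hM_\xi)\,e,
\]
where $M_\xi$ is $\ad_\xi$ on $\gol$ and zero on $\gos$. Hence $\zeta(\xi)h_0=-h_0M_\xi$, and $-\zeta(\xi)$ is an eigenvalue of $M_\xi$. Applying this to a basis of $\gol_0$, we see that $Z$ lies in a finite union of affine subspaces of dimension 2. This is a contradiction. \hfill$\square$

\subsection{The linearized equations}

Let $\gos$ be the Minkowski space of dimension $n\geq4$. Let $W\subset\Lambda^2\gos^*\otimes\gol$ be the space of Weyl tensors, viewed as a submodule of $\Lambda^2\gou^*\otimes\gou$. A coframe is a solution of the vacuum equations with $\Lambda=0$ if and only if $(F^K_{IJ})$ takes its values in $W$. The linearization of this system at $\varphi_0$ is
\[
R\tau:=(\dR_0\tau\hbox{ modulo }W)=0,\qquad\hbox{where }\dR_0=\dR^{\varphi_0}.
\]
The Hessian of any local action at a critical point is a formally self-adjoint differential operator. The next result thus applies to all local actions of the coframe alone, natural or not.

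\begin{theo}\label{theoLinear}
On no nonempty open subset $\mathcal{O}\subset\mathcal{P}$ do there exist linear differential operators $H$, $A$, $B$, with $H$ formally self-adjoint, such that $H=BR$ and $R=AH$.
\end{theo}
\emph{Proof} --- Up to sign, the adjoint $R^*$ is $\dR_0$ acting on the $\gou^*$-valued $(N-2)$-forms which annihilate $W$. Give a form the bidegree $(p,q)$ if it has degree $p$ in $\theta$ and $q$ in $\omega$. Then $\dR_0^2=0$ and $\dR_0=\dR'+\dR''$, where $\dR'$ and $\dR''$ have bidegrees $(1,0)$ and $(0,1)$.

The operator $\dR''$ is the differential along the fibers, with coefficients in the module $\Lambda^p\gos^*\otimes\gou^*$. It preserves submodules. By the Poincar\'e lemma with parameters, it is locally exact in degrees $q\geq1$.

\emph{Step 1: if $R\tau=0$ and $\tau$ has compact support, then $\dR_0\tau=0$.} Extend $\tau$ by zero to $\mathcal{P}$. The form $\dR_0\tau$ is horizontal and $\dR_0$-closed, hence equivariant. Its support is compact and invariant under the non compact group $\goL$, so it is empty.

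\emph{Step 2: if $R^*\pi=0$, then near any point $\pi$ agrees with an element of $\ker R^*$ of compact support.} Write locally $\pi=\dR_0\rho$. Subtracting a $\dR_0$-exact form from $\rho$, we may assume that $\rho$ has no component of bidegree $(n-3,r)$. Then
\[
\pi_{(n-2,r)}=\dR''\rho_{(n-2,r-1)} .
\]
Split the module $\Lambda^{n-2}\gos^*\otimes\gou^*$ as $W^\perp\oplus W'$, where $W^\perp$ is the annihilator of $W$. By assumption $\pi_{(n-2,r)}$ has coefficients in $W^\perp$. The $W'$-part of $\rho_{(n-2,r-1)}$ is thus $\dR''$-closed. We remove it by subtracting from $\rho$ the $\dR_0$ of a form of bidegree $(n-2,r-2)$. Now, for any cutoff function $\chi$, the form $\dR_0(\chi\rho)$ is closed and annihilates $W$, as required.

\emph{Step 3.} Suppose that $H$, $A$, $B$ exist. Then $\ker H=\ker R$, and taking adjoints gives $H=R^*B^*$ and $R^*=HA^*$. Hence $H(\tau-A^*B^*\tau)=0$ for every $\tau$. By Step 1,
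\begin{equation}\label{identity}
\dR_0\tau=\dR_0A^*B^*\tau
\end{equation}
for $\tau$ of compact support, and then for all $\tau$ by locality.

If $R^*\pi=0$, then $HA^*\pi=0$. By Step 1, $\dR_0A^*\pi=0$ when $\pi$ has compact support. By Step 2 and locality, this holds for all $\pi\in\ker R^*$.

Now let $R\tau=0$. Then $R^*B^*\tau=H\tau=0$, so (\ref{identity}) gives $\dR_0\tau=0$. But the linearization of a plane gravitational wave satisfies $R\tau=0$, and for it $\dR_0\tau$ is the linearized Weyl tensor, which can be chosen nonzero on $\mathcal{O}$. This is a contradiction. \hfill$\square$

\end{document}
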